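\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}

\title[The L-function of a Shimura surface]
{A short computation of the L-function of the van Geemen--Sch\"utt surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Geemen and Sch\"utt proved that the transcendental cohomology of a certain
$S_5$-invariant sextic Shimura surface consists of five copies of
$\Sym^2H^1(E)$, where $E$ is an elliptic curve of conductor $20$.
We give a short proof which can be checked by hand.
Two explicit substitutions show that the sextic and $E\times E$ dominate,
over $\QQ$, the same double plane branched along six lines.
\end{abstract}

\maketitle

In \cite{vGS}, van Geemen and Sch\"utt realise a moduli space of abelian
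fourfolds with an automorphism of order five as a sextic surface
$S\subset\PP^3$. Their Theorem 6.8 expresses the L-function of its
transcendental cohomology through the elliptic curve
\[
E:\quad \eta^2=\xi(\xi^2+\xi-1).
\]
To prove it, they divide $S$ by an automorphism of order five, find a genus one
fibration on the quotient, pass to its Jacobian and divide by a Nikulin
involution. Two changes of elliptic fibration then give an Inose pencil, and a
base change of that pencil is identified with a Kummer surface.

Here this chain is replaced by two rational maps, defined over $\QQ$:
\[
S\;\dashrightarrow\;Y\;\dashleftarrow\;E\times E,\qquad\quad
Y:\;\; y^2=u(u-4)\,v(v-25)\,(u+v-9).
\]
The first is obtained by completing a square in the equation of $S$, the second
by expanding a square. No Jacobians of fibrations, singular fibres, lattice
computations or point counts are needed, and the Picard number of $S$ does not
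have to be known in advance.

The idea of combining the action of $S_5$ with a single K3 surface is due to
van Geemen and Sch\"utt, but our proof takes from \cite{vGS} only the equations
of $S$ and $E$. The link between double planes like $Y$ and products of elliptic
curves is known over $\CC$, see \cite{CDM} and Remark \ref{ss:rem}(a).
The new point is the map from $S$ to $Y$.

\section{The surface and the theorem}

\subsection{The sextic}\label{ss:S}
Write $s_1,\dots,s_5$ for the elementary symmetric polynomials in
$x_1,\dots,x_5$, and $\PP^3$ for the hyperplane $s_1=0$ in $\PP^4$.
The surface of \cite[5.1]{vGS} is
\[
S\subset\PP^3:\qquad F:=s_2^3+10s_3^2-20s_2s_4=0 .
\]

Its singular locus is finite. Indeed, at a singular point the five derivatives
$\partial F/\partial x_i$ are equal, and
$\partial s_k/\partial x_i=s_{k-1}-s_{k-2}x_i+\dots\pm x_i^{k-1}$.
If all $\partial F/\partial s_k$ vanish, then $s_2=s_3=s_4=0$, which leaves
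finitely many points. Otherwise the $x_i$ are roots of one non-zero polynomial
of degree at most three. Up to a permutation, the point then lies on the line
$x_1=x_2=x_3$ or on the line $x_1=x_2,\ x_4=x_5$. Neither line is contained in
$S$, as both pass through $(2,2,2,-3,-3)$, where $(s_2,s_3,s_4)=(-15,-10,60)$
and $F=5^6$.

Thus $S$ is normal and geometrically irreducible. Its minimal
desingularisation $\tilde S$ and the action of $S_5$ on $\tilde S$ are defined
over $\QQ$.

\subsection{Transcendental cohomology}\label{ss:T}
For a smooth projective geometrically irreducible surface $Z$ over $\QQ$, let
$T(Z)\subset H^2(Z(\CC),\QQ)$ be the orthogonal complement of the divisor
classes. This is a polarisable Hodge structure, and $T(Z)\otimes\QQ_\ell$ is a
representation of $\Gal(\bar\QQ/\QQ)$ for every $\ell$. All embeddings and
isomorphisms of such spaces are understood to respect both structures.
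We use two standard facts.
\begin{enumerate}
\item[(a)] $T(Z)$ is the smallest rational Hodge substructure of $H^2$ whose
complexification contains $H^{2,0}(Z)$. This follows from the Lefschetz theorem
on $(1,1)$-classes.
\item[(b)] A dominant rational map $f:Z'\dashrightarrow Z$ of such surfaces,
defined over $\QQ$, gives an embedding $T(Z)\hookrightarrow T(Z')$.
Indeed, blowing up does not change $T$, so we may take $f$ to be a morphism.
The projection formula then gives $f^*T(Z)\subset T(Z')$ and $f_*f^*=\deg f$.
\end{enumerate}
For a singular surface, $T$ refers to a smooth projective model.
In \cite[6.4]{vGS} the Galois representation $V$ is defined by
$T(\tilde S)=V^5$.

\subsection{Theorem}\label{ss:thm} (van Geemen--Sch\"utt)
{\sl There is an isomorphism of Hodge structures and of Galois representations
over $\QQ$
\[
T(\tilde S)\;\cong\;\bigl(\Sym^2H^1(E)\bigr)^{5}.
\]
In particular $L(V,s)=L(\Sym^2H^1(E),s)$, with equality of the Euler factors at
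all primes.}

\medskip

The two maps to $Y$ are constructed in Section \ref{s:Y}, and the theorem is
deduced in Section \ref{s:proof}. Both sections use the following form of the
equation of $S$.

\subsection{Separating one variable}\label{ss:sep}
Put $x_5=4\theta$ and $t=5\theta$. The four linear forms $x_i+\theta$,
$i\le4$, have sum zero on $\PP^3$, so we can write
\[
g(X):=\prod_{i=1}^4(X-x_i-\theta)=X^4+pX^2+qX+r .
\]
Comparing coefficients in $\prod_{i=1}^5(X-x_i)=(X-4\theta)\,g(X+\theta)$ gives
\[
s_2=p-10\theta^2,\qquad s_3=20\theta^3+2p\theta-q,\qquad
s_4=r-3q\theta-7p\theta^2-15\theta^4 .
\]
On substituting these in $F$, the terms in $\theta^6$ and $p\theta^4$ cancel,
and we are left with
\begin{equation}\label{eq:F}
F=p^2(p+6t^2)+10q^2+4qt(p-2t^2)+4r(2t^2-5p).
\end{equation}

At the point $(-1:-1:-1:-1:4)$ the forms $p,q,r$ vanish to orders $2,3,4$.
By \eqref{eq:F} this is a triple point of $S$. Its tangent cone $q=0$ is the
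union of the three distinct planes $x_i+x_j+2\theta=0$, $1\le i<j\le 3$.

\section{Two maps to a double plane}\label{s:Y}

\subsection{The double plane}\label{ss:Y}
Let $Y$ be the double cover of $\PP^2$ with affine equation
\[
y^2=P(u,v):=u(u-4)\,v(v-25)\,(u+v-9).
\]
It is branched along six lines, one of them at infinity, and no four of these
are concurrent. A double plane branched along a reduced sextic with only simple
singularities, such as nodes and ordinary triple points, is birational to a K3
surface \cite[III.7, V.22]{BHPV}. All we need from this is that $T(Y)\neq0$.

To give a dominant rational map over $\QQ$ from a surface $Z$ to $Y$, it
suffices to find algebraically independent $u,v\in\QQ(Z)$ such that $P(u,v)$ is
a square in $\QQ(Z)$. Independence holds as soon as $v$ has a pole along an
irreducible curve on which $u$ restricts to a non-constant function: in a
relation $\sum_j h_j(u)v^j=0$, the pole of the leading term could not cancel.

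\subsection{Lemma}\label{ss:lemS}
{\sl There is a dominant rational map $S\dashrightarrow Y$ defined over $\QQ$.}

\begin{proof}
We work in the affine chart $x_1+x_2-x_3-x_4=4$ of $\PP^3$. There the first two
roots of $g$ have sum $2$ and the last two have sum $-2$. Define quadratic
polynomials $b,m,c$ on this chart by
\begin{gather*}
(x_1+\theta)(x_2+\theta)=b-1-2m,\qquad
(x_3+\theta)(x_4+\theta)=b-1+2m,\\
t^2=1+b-4c .
\end{gather*}
Then $g=(X^2+b-1)^2-4(X+m)^2$, and therefore
\begin{gather*}
p=2(b-3),\qquad q=-8m,\qquad r=(b-1)^2-4m^2,\\
p+6t^2=8(b-3c),\qquad p-2t^2=8(c-1),\qquad 2t^2-5p=-8(b+c-4).
\end{gather*}
So \eqref{eq:F} becomes
\[
F/32=(b-3)^2(b-3c)+20m^2+8t(1-c)m-(b+c-4)\bigl((b-1)^2-4m^2\bigr).
\]
Collecting powers of $m$ and dividing by $4$, we find that $S$ has the equation
\begin{equation}\label{eq:m}
(1+b+c)\,m^2+2t(1-c)\,m+1-c(b^2-5b+7)=0 .
\end{equation}
Completing the square gives, in $\QQ(S)$,
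\begin{equation}\label{eq:square}
\begin{split}
\bigl((1+b+c)m&+t(1-c)\bigr)^2\\
&=(1+b-4c)(1-c)^2-(1+b+c)\bigl(1-c(b^2-5b+7)\bigr)\\
&=b^2(b-4)\,c+(b^2-4b+16)\,c^2-4c^3\\
&=c\,(b^2-4c)(b+c-4).
\end{split}
\end{equation}

Now set
\[
u=\frac{b^2}{c},\qquad v=\Bigl(\frac{2b-3-3c}{1-c}\Bigr)^2 .
\]
Then $v$ is a square, and
\begin{gather*}
u(u-4)=\frac{b^2(b^2-4c)}{c^2},\qquad
v-25=\frac{4t^2(b+c-4)}{(1-c)^2},\\
u+v-9=\frac{(b+bc-6c)^2}{c\,(1-c)^2}.
\end{gather*}
The second formula is the factorisation of a difference of two squares. The
third is Brahmagupta's identity
$(b^2-9c)(d^2-4c)=(bd-6c)^2-c(2b-3d)^2$ for $d=1+c$.
Hence $P(u,v)$ is a square times $c(b^2-4c)(b+c-4)$. By \eqref{eq:square} it is
a square in $\QQ(S)$.

It remains to check independence. By the definition of $b,m,c$, the coordinates
of the chart are integral over $\QQ[b,c,m]$. In particular $1+b+c$ is not the
zero polynomial. Having degree at most two, it does not vanish identically on
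the irreducible sextic $S$. So \eqref{eq:m} shows that $\QQ(S)$ is algebraic
over $\QQ(b,c)$, that is, $b$ and $c$ are independent on $S$. In the
$(b,c)$-plane, $v$ has a pole along the line $c=1$, on which $u=b^2$ is not
constant.
\end{proof}

\subsection{Lemma}\label{ss:lemE}
{\sl There is a dominant rational map $E\times E\dashrightarrow Y$ defined
over $\QQ$.}

\begin{proof}
Consider the elliptic curves
\[
E_i:\quad \eta_i^2=\xi_i(\xi_i^2+a_i\xi_i-1),\qquad a_1=1,\quad a_2=-11 .
\]
Then $E_1=E$, and there is an isogeny $E\to E_2$ over $\QQ$, because
\[
\xi_2=\xi\,\frac{(\xi+1)^2}{(\xi-1)^2}\qquad\text{gives}\qquad
\xi_2^2-11\xi_2-1=(\xi^2+\xi-1)\,\frac{(\xi^2-4\xi-1)^2}{(\xi-1)^4}.
\]
So it is enough to find a dominant rational map
$E_1\times E_2\dashrightarrow Y$. On this product put
\[
z_i=\Bigl(\frac{\eta_i}{\xi_i}\Bigr)^2=\xi_i+a_i-\frac1{\xi_i},\qquad
w_i=\xi_i+\frac1{\xi_i},\qquad
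\tau=\frac{\xi_1}{\xi_2},\qquad \nu=\frac{z_2}{5z_1},
\]
and set
\[
u=2-\tau-\tau^{-1},\qquad v=\tfrac{25}{4}\,(2+\nu+\nu^{-1}).
\]
Both $u(u-4)=(\tau-\tau^{-1})^2$ and
$v(v-25)=(\tfrac{25}4)^2(\nu-\nu^{-1})^2$ are squares.
From $w_i^2=z_i^2-2a_iz_i+a_i^2+4$ we obtain
\begin{align*}
\frac{(w_1z_2-w_2z_1)^2}{z_1z_2}
&=5\,\frac{z_2}{z_1}+125\,\frac{z_1}{z_2}
  +2\bigl((z_1-a_1)(z_2-a_2)-w_1w_2\bigr)-2a_1a_2\\
&=25(\nu+\nu^{-1})-4(\tau+\tau^{-1})+22\\
&=4(u+v-9).
\end{align*}
As $z_1$ and $z_2$ are squares, so is $u+v-9$, and hence so is $P(u,v)$.
Finally, $v$ has a pole along each component of $z_1=0$. On such a component
$\xi_1$ is a non-zero constant and $\xi_2$ varies, so $u$ is not constant.
\end{proof}

\section{Proof of the theorem}\label{s:proof}

\subsection{One copy of the symmetric square}\label{ss:one}
The $j$-invariant $2^{14}/5$ of $E$ is not an integer, so $E$ has no complex
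multiplication. The divisor classes on $E\times E$ are therefore spanned by the
two factors and the diagonal, and the K\"unneth formula gives
\[
M:=T(E\times E)=\Sym^2H^1(E).
\]
This Hodge structure is simple: as $h^{2,0}=1$, one of its simple summands
carries all of $H^{2,0}$, and that summand equals $M$ by \ref{ss:T}(a).

By Lemma \ref{ss:lemE}, the non-zero space $T(Y)$ embeds in $M$, so
$T(Y)\cong M$. Lemma \ref{ss:lemS} now yields an embedding
\[
M\;\hookrightarrow\;T(\tilde S).
\]
In particular $H^{2,0}(\tilde S)\neq0$.

\subsection{The regular two-forms}\label{ss:forms}
Since $S$ is a normal sextic, a regular two-form on $\tilde S$ is the residue
of $Q\,\Omega/F$ for a unique quadratic form $Q$ on $\PP^3$, where $\Omega$
generates $H^0(\Omega^3_{\PP^3}(4))$. This correspondence respects the action
of $S_5$ up to the sign character.

The form $Q$ must vanish at the triple point of \ref{ss:sep}. Indeed, after
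blowing up that point, $\Omega$ vanishes to order two and $F$ to order three
along the exceptional plane. If $Q$ did not vanish at the point, the residue
would have a pole along the exceptional curve on the strict transform of $S$.
By symmetry, $Q$ lies in the space $W$ of quadratic forms which vanish on the
whole $S_5$-orbit of the triple point.

This orbit consists of five points in general position, so $\dim W=10-5=5$.
The space $W$ contains the products $(x_i-x_j)(x_k-x_l)$ with four distinct
indices. These span the Specht module of the partition $(3,2)$, which is
irreducible over $\CC$ and has dimension five \cite[\S\S4, 8]{James}.
So $W$ is irreducible. As $H^{2,0}(\tilde S)\ne0$, it follows that
$H^{2,0}(\tilde S)$ is an irreducible representation of $S_5$ of dimension five.

\subsection{Five copies}
View $M$ as a subspace of $T(\tilde S)$ by \ref{ss:one}. The sum of the
translates $\sigma M$, $\sigma\in S_5$, is a Hodge substructure whose
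$(2,0)$-part is non-zero and $S_5$-stable. By \ref{ss:forms} this part is all of
$H^{2,0}(\tilde S)$, so the sum is $T(\tilde S)$ by \ref{ss:T}(a).

The translates are simple Hodge structures, hence $T(\tilde S)$ is the direct
sum of some of them. Comparing $h^{2,0}$ shows that there are five summands.
Each $\sigma$ is defined over $\QQ$, so each summand is isomorphic to $M$ also
as a Galois representation. This proves $T(\tilde S)\cong M^5$.

By the Krull--Schmidt theorem, $V^5\cong M^5$ implies that $V$ and $M$ are
isomorphic $\ell$-adic representations for every $\ell$. They therefore have
the same Euler factor at every prime, and Theorem \ref{ss:thm} follows. \qed

\subsection{Remarks}\label{ss:rem}
\begin{enumerate}
\item[(a)]
The periods of $Y$ are Euler integrals for Appell's system
$F_2(\frac12;\frac12,\frac12;1,1)$. Its solutions factor into products of Gauss
hypergeometric functions, by a formula of Vid\=unas \cite{Vi} which goes back to
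work of Bailey. Clingher, Doran and Malmendier \cite{CDM} explained this
factorisation by means of Kummer surfaces. Lemma \ref{ss:lemE} is an explicit
instance over $\QQ$ of the same phenomenon. In its proof, $z_i$ is the abscissa
of the usual $2$-isogeny, and $\tau$ is one of the standard elliptic parameters
on a product Kummer surface \cite{KS}. For a related family of double planes
branched along six lines, correspondences over $\QQ$ with Kummer surfaces were
constructed by van Geemen and Top \cite{vGT}.

\item[(b)]
The map of Lemma \ref{ss:lemS} factors through the quotient of $S$ by the
dihedral group $\langle(12),(13)(24)\rangle$ of order eight, whereas \cite{vGS}
uses a cyclic group of order five. It is this choice which turns the sextic into
the quadratic equation \eqref{eq:m}.

\item[(c)]
The theorem gives $\dim T(\tilde S)=15$. Together with $b_2(\tilde S)=61$
(see \cite[6.1]{vGS}), this recovers the Picard number $\rho(\tilde S)=46$
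without an intersection matrix or point counts. The formula for the full zeta
function in \cite[6.9]{vGS} follows as it does there, by adding the contribution
of the divisor classes listed in \cite[6.3]{vGS}.
\end{enumerate}

\end{document}
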